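\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ssection}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\newcommand\I{{\mathbb I}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\FF{{\mathcal F}}
\newcommand\KK{{\mathcal K}}
\newcommand\ca{\boldsymbol{\Pi}^1_1}
\newcommand\pca{\boldsymbol{\Sigma}^1_2}
\newcommand\borm[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand\bora[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand\Gd{\boldsymbol{G}_\delta}
\newcommand\Fs{\boldsymbol{F}_\sigma}
\newcommand\wo{\omega}

\begin{document}

\title[Closed zero-dimensional subsets]{A Polish space whose closed
zero-dimensional subsets form a $\pca$-complete set}
\author{Claude}
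\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of a one-dimensional Polish space
$Y\subset 2^\wo\times[0,1]^2$ such that the set $\FF_0(Y)$ of its closed
zero-dimensional subsets is $\pca$-complete. The construction uses no games.
It yields at once the lower bounds $\Game\bora\xi$, $\xi\geq2$, found by Debs
and Saint Raymond for $\borm\xi$ spaces, and replaces them by the exact value
$\pca$. We also give short proofs of their results on subspaces of
$2^\wo\times[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable metrizable space, $\FF(X)$ the hyperspace of its closed
subsets, and $\FF_0(X)$ the set of zero-dimensional members of $\FF(X)$.
If $X$ is analytic, a count of quantifiers shows that $\FF_0(X)$ is $\pca$
(Proposition~\ref{upper}). E.~Pol and R.~Pol discovered that $\FF_0(X)$ need
not be analytic, even for Polish $X$ (see the introduction of \cite{dsr}).
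The main result of Debs and Saint Raymond \cite{dsr} gives much higher lower
bounds. We gather its parts, Theorems 1.1--1.3 and Corollary~7.5 there, in one
statement. Here $\I=[0,1]$, and the other notions are defined in
Section~\ref{notions}.

\begin{theorem}[Debs--Saint Raymond]\label{DSR}
\leavevmode
\begin{enumerate}
\item[a)] Some one-dimensional Polish space $Y\subset2^\wo\times\I^2$ has
$\FF_0(Y)$ $\Game\bora2$-hard, and outside the smallest class which contains
the open sets and is closed under complementation and the Souslin operation.
\item[b)] For each countable $\xi\geq3$, some $\borm\xi$ set
$X\subset2^\wo\times\I$ has $\FF_0(X)$ $\Game\bora\xi$-hard.
\item[c)] Some analytic set $X\subset2^\wo\times\I$ has $\FF_0(X)$
$\pca$-complete.
\item[d)] Some closed set $X\subset\wo^\wo\times\I$ has $\FF_0(X)$
$\Game\bora1$-hard.
\end{enumerate}
\end{theorem}

The difficult part is a). Its proof in \cite{dsr} combines determinacy,
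Hurewicz's theorem and a theory of plane sets called hypergraphs, whose
connectedness is obtained by transfinite induction. We need none of these to
prove the following stronger statement.

\begin{theorem}\label{main}
There is a one-dimensional Polish space $Y\subset2^\wo\times\I^2$ such that
$\FF_0(Y)$ is $\pca$-complete.
\end{theorem}

It was left open in \cite{dsr} whether a Polish, or even a Borel, space can
reach this complexity. Since $\Game\bora\xi\subset\pca$, the single space $Y$
witnesses the lower bounds for $\borm\xi$ spaces, for all $\xi\geq2$, as well
as the one for analytic spaces.

The proof attaches to every set $G\subset2^\wo\times2^\wo$ a plane set $K_G$
which is connected if all sections of $G$ are nonempty, and zero-dimensional
otherwise (Theorem~\ref{dich}). The first assertion is a nested interval
argument, and the second follows from the sum and product theorems for
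dimension zero. Nothing more has to be coded, because ``$G$ has an empty
section'', for a $\Gd$ set $G$ depending on a parameter, is already the
general $\pca$ condition.

Several ingredients come from earlier work. Condensing the singularities of
$\sin(1/t)$ to get a connected plane set goes back at least to Kuratowski and
Sierpi\'nski \cite{ks}, and hypergraphs are built in this way. From \cite{dsr}
we take two ideas: to put a copy of the space of witnesses in every interval,
so that one witness removes a dense set of levels; and to add countable sets
to the sections of a space, so that they vary continuously. What we change is
the place of the singularities. They lie along Cantor sets instead of at
countably many points, and a copy of $G$ is put \emph{inside} the limit
segments. The quantifier over the strategies of Player~II in \cite{dsr} is
thereby replaced by the question whether a fibre is empty.

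In the later paper \cite{dsr2}, Debs and Saint Raymond show that several
connectedness notions for Polish spaces are $\boldsymbol{\Pi}^1_2$-complete.
The connectedness half of Theorem~\ref{dich} leads to a result of that kind.
We have not compared it with the constructions of \cite{dsr2} and claim no
priority for it.

Parts b)--d) of Theorem~\ref{DSR} prescribe a smaller ambient space, and we
prove them in Section~\ref{line}. For b) and c) the idea remains that of
\cite{dsr}, including the use of Borel determinacy in b); the saving there
comes from Lemma~\ref{red}, which replaces Section~3 of \cite{dsr}. No result
of \cite{dsr} or \cite{dsr2} is used in our proofs. We do not treat the
further application to $\I^5\setminus\Q^5$ given in \cite{dsr}.

\section{Notions and notations}\label{notions}

All spaces are separable and metrizable. We identify $2^\wo$ with the
middle-thirds Cantor set in $\I$. For $E\subset Z\times Z'$ and $a\in Z$ we
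write $E(a)=\{b:(a,b)\in E\}$.

\begin{ssection}{\bf Descriptive classes:}\label{classes}
A set $S$ is \emph{$\Gamma$-hard} if every subset of $2^\wo$ in the class
$\Gamma$ is the preimage of $S$ under a continuous map, and
\emph{$\Gamma$-complete} if in addition $S\in\Gamma$. We use the following
standard facts (see \cite{kc}, \cite{mo}). The classes $\bora\xi$, $\ca$ and
$\pca$ have $2^\wo$-universal sets, hence complete subsets of $2^\wo$. Every
analytic subset of a Polish space $Z$ is the projection of a $\Gd$ subset of
$Z\times2^\wo$, and every $\pca$ subset of $Z$ is the projection of a $\ca$
subset of $Z\times2^\wo$. The class $\boldsymbol{\Delta}^1_2$ is closed under
complementation and the Souslin operation, and contains no $\pca$-hard set.
\end{ssection}

\begin{ssection}{\bf The classes $\Game\bora\xi$:}\label{games}
Consider the games in which Players I and II alternately choose integers. The
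strategies of each player form a space homeomorphic to $\wo^\wo$, and the run
$\sigma\star\tau\in\wo^\wo$ depends continuously on the strategies $\sigma$ of
I and $\tau$ of II. For $U\subset Z\times\wo^\wo$ put
$$\Game U=\{\alpha\in Z:\ \exists\sigma\ \forall\tau\ \
\sigma\star\tau\in U(\alpha)\}.$$
The class $\Game\bora\xi$ consists of the sets $\Game U$ with $U$ in
$\bora\xi$. The formula shows that $\Game\bora\xi\subset\pca$. Moreover
$\Game\bora1=\ca$ \cite[6D.2]{mo}.
\end{ssection}

\begin{ssection}{\bf Topologies on $\FF(X)$:}
Embed $X$ in a compact metric space $\hat X$, and let $\KK(\hat X)$ be the
compact space of closed subsets of $\hat X$, with the Hausdorff metric.
Identifying each $F\in\FF(X)$ with its closure in $\hat X$ makes $\FF(X)$ a
subspace of $\KK(\hat X)$. The topologies so obtained are called
\emph{admissible} in \cite{dsr}; they generate the Effros Borel structure.
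Everything below holds for every choice of $\hat X$.
\end{ssection}

\begin{ssection}{\bf Dimension:}\label{dim}
We count the empty space as zero-dimensional. Subspaces of zero-dimensional
spaces are zero-dimensional, and we need three more classical facts
\cite[Chapter~1]{en}.
\begin{enumerate}
\item[a)] A space which is a countable union of closed zero-dimensional
subsets is zero-dimensional.
\item[b)] A countable product of zero-dimensional spaces is zero-dimensional.
If $Z$ is zero-dimensional then $\dim(Z\times Z')\leq\dim Z'$.
\item[c)] A subset of $\R^k$ with empty interior has dimension at most $k-1$.
\end{enumerate}
\end{ssection}

\section{Bounding the descriptive complexity of $\FF_0(X)$}

All our lower bounds go through the next lemma, a form of
\cite[Corollary~3.4]{dsr}.

\begin{lemma}\label{red}
For every nonempty $X\subset2^\wo\times Z$ there is a continuous map
$\Phi:2^\wo\to\FF(X)$ such that $\Phi(\alpha)\in\FF_0(X)$ if and only if
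$X(\alpha)$ is zero-dimensional.
\end{lemma}

\begin{proof}
For $s\in2^{<\wo}$ let $X_s=\{(\beta,z)\in X:\ \beta\text{ extends }s\}$. The
metric of $\hat X$ is totally bounded, so there is a finite set
$D_s\subset X_s$ such that each point of $X_s$ is within $2^{-|s|}$ of $D_s$.
Put
$$\Phi(\alpha)=\bigl(\{\alpha\}\times X(\alpha)\bigr)\cup
\bigcup_nD_{\alpha|n}.$$
For every $n$,
\begin{equation}\label{sandwich}
\bigcup_{k\leq n}D_{\alpha|k}\ \subset\ \Phi(\alpha)\ \subset\
X_{\alpha|n}\cup\bigcup_{k\leq n}D_{\alpha|k}.
\end{equation}
So only finitely many points of $\Phi(\alpha)$ lie outside the closed set
$X_{\alpha|n}$. Hence all accumulation points of $\Phi(\alpha)$ in $X$ belong
to $\{\alpha\}\times X(\alpha)$, and $\Phi(\alpha)$ is closed. If
$\alpha|n=\beta|n$ then, by \eqref{sandwich} and the choice of $D_{\alpha|n}$,
the Hausdorff distance between $\Phi(\alpha)$ and $\Phi(\beta)$ is at most
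$2^{-n}$. Thus $\Phi$ is continuous. Finally, $\Phi(\alpha)$ is the union of a
closed copy of $X(\alpha)$ and countably many points, so \ref{dim}.a) gives
the equivalence.
\end{proof}

The upper bound is \cite[Proposition~6.1]{dsr}; we include a proof.

\begin{proposition}\label{upper}
For every analytic space $X$ the set $\FF_0(X)$ is $\pca$.
\end{proposition}

\begin{proof}
Let $(U_n)$ be a basis of $\hat X$. A set $L\in\KK(\hat X)$ represents a
member of $\FF(X)$, namely $L\cap X$, if and only if every $U_n$ which meets
$L$ meets $L\cap X$. This condition is analytic. Next, $L\cap X$ is
zero-dimensional if and only if there are sequences $(A_k)$, $(B_k)$ in
$\KK(\hat X)$ such that every $x\in L\cap X$ satisfies
\begin{equation}\label{basis}
\forall k\ (x\in A_k\leftrightarrow x\notin B_k)\quad\text{and}\quad
\forall n\ (x\in U_n\rightarrow\exists k\ \ x\in A_k\subset U_n).
\end{equation}
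Indeed, \eqref{basis} makes the traces of the $A_k$ a clopen basis of
$L\cap X$. Conversely, given a countable clopen basis of $L\cap X$, take the
closures in $\hat X$ of its members and of their complements in $L\cap X$.
Since \eqref{basis} is Borel and $X$ is analytic, the condition ``every
$x\in L\cap X$ satisfies \eqref{basis}'' is $\ca$ in $(L,(A_k),(B_k))$. The
result follows.
\end{proof}

\section{Plane sets which are connected or zero-dimensional}

\begin{ssection}{\bf The Cantor sets $C_n$:}\label{Cn}
Fix pairwise disjoint Cantor sets $C_n\subset\I$, $n\in\wo$, such that every
nonempty open subset of $\I$ contains one of them. They are chosen
inductively, one in each basic open set, which is possible because a finite
union of Cantor sets is closed and nowhere dense. Fix homeomorphisms
$h_n:C_n\to2^\wo$. For each $y\in2^\wo$ the set
$$E_y=\I\setminus\{h_n^{-1}(y):\ n\in\wo\}$$
has empty interior, so it is zero-dimensional.
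\end{ssection}

\begin{ssection}{\bf The spaces $K$ and $K_G$:}\label{K}
Define continuous functions $g_n:\I\setminus C_n\to\I$ by
$$g_n(t)=\left|\,\sin\frac1{\dist(t,C_n)}\,\right|,$$
and, writing $z=(z_n)_{n\in\wo}$, put
$$K=\{(t,z)\in\I\times\I^\wo:\ \forall n\ \
(t\notin C_n\rightarrow z_n=g_n(t))\}.$$
This set is closed, hence compact. Let $\pi(t,z)=t$; we say that the point
$(t,z)$ lies \emph{over} $t$.

Since the $C_n$ are disjoint, $t$ determines all the $z_n$ with at most one
exception. Therefore the continuous map
$(t,z)\mapsto(t,\sum_n2^{-n-1}z_n)$ is one-to-one on $K$, and embeds $K$ in
$\I^2$. The image has empty interior, because it has only one point over each
$t$ in the dense set $\I\setminus\bigcup_nC_n$. So $\dim K\leq1$.

For $G\subset2^\wo\times2^\wo\subset2^\wo\times\I$ put
$$K_G=\{(t,z)\in K:\ \forall n\ \
(t\in C_n\rightarrow(h_n(t),z_n)\in G)\}.$$
\end{ssection}

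\begin{theorem}\label{dich}
Let $G$ be any subset of $2^\wo\times2^\wo$.
\begin{enumerate}
\item[a)] If $G(y)=\emptyset$ for some $y\in2^\wo$, then $K_G$ is
zero-dimensional.
\item[b)] If $G(y)\neq\emptyset$ for all $y\in2^\wo$, then $\pi(K_G)=\I$ and
$K_G$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We have $\pi(K_G)\subset E_y$. Let $S_n=\{(t,z_n):(t,z)\in K_G\}$. The
part of $S_n$ where $t\in C_n$ is closed in $S_n$ and contained in
$C_n\times2^\wo$. The rest is open in $S_n$, hence $\Fs$ in $S_n$; as a subset
of the graph of $g_n$, it is homeomorphic to a subset of $E_y$. Both parts are
zero-dimensional, and so is $S_n$ by \ref{dim}.a). The map
$(t,z)\mapsto((t,z_n))_n$ embeds $K_G$ in $\prod_nS_n$, which is
zero-dimensional by \ref{dim}.b).

\smallskip
b) To get a point of $K_G$ over $t$, take $z_n\in G(h_n(t))$ if $t\in C_n$,
and $z_n=g_n(t)$ otherwise. Thus $\pi(K_G)=\I$.

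Let $\chi:K_G\to\{0,1\}$ be continuous. By an \emph{interval} we mean a
nonempty connected relatively open subset of $\I$. Call an interval $J$
\emph{good} if $\chi$ is constant over $J$, that is, on $K_G\cap\pi^{-1}(J)$.
We have to show that $\I$ is good.

Let $x=(t,z)\in K_G$. If $t\notin C_m$, then over a neighbourhood of $t$ the
coordinate of index $m$ is given by the continuous function $g_m$. Hence
points $(t',z')$ of $K_G$ tend to $x$ as soon as $t'\to t$ and, in case
$t\in C_n$, $z'_n=z_n$. By continuity of $\chi$ there is an interval
$J_x\ni t$ such that:
\begin{enumerate}
\item[(i)] if $t\notin\bigcup_nC_n$, then $J_x$ is good;
\item[(ii)] if $t\in C_n$, then $\chi(t',z')=\chi(x)$ for all
$(t',z')\in K_G$ with $t'\in J_x$ and $z'_n=z_n$.
\end{enumerate}

\begin{claim}\label{glue}
Let $J$ be an interval and $n\in\wo$. If all components of $J\setminus C_n$
are good, then $J$ is good.
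\end{claim}

\begin{proof}
For each $x=(t,z)\in K_G$ with $t\in J$ we find an interval $V_x$, with
$t\in V_x\subset J$, such that $\chi$ has the constant value $\chi(x)$ over
$V_x\setminus C_n$.

-- If $t\notin C_n$, let $V_x$ be the component of $t$ in $J\setminus C_n$.

-- If $t\in C_n$, let $V_x=J\cap J_x$. Any component $W$ of
$V_x\setminus C_n$ has an endpoint in $C_n$, so $g_n(W)=\I$. Choose $t'\in W$
with $g_n(t')=z_n$. By (ii), $\chi$ takes the value $\chi(x)$ over $t'$. But
$W$ is good, since it lies in a component of $J\setminus C_n$. So $\chi$ has
the value $\chi(x)$ over all of $W$.

Now let $x'\in K_G$ lie over $V_x$. The nonempty open set $V_x\cap V_{x'}$
contains a point outside $C_n$, and evaluating $\chi$ over that point gives
$\chi(x')=\chi(x)$. So the intervals $V_x$ are good. As they cover $J$, the
map $\chi$ induces a locally constant function on $J$, which must be constant.
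\end{proof}

Suppose that $J_0=\I$ is not good. Given an interval $J_n$ which is not good,
Claim~\ref{glue} provides a component of $J_n\setminus C_n$ which is not good.
Two points of $K_G$ suffice to witness this, so we can shrink the component to
an interval $J_{n+1}$, still not good, with
$\overline{J_{n+1}}\subset J_n\setminus C_n$. The set
$\bigcap_n\overline{J_n}$ is nonempty, convex and disjoint from every $C_n$.
By the choice of the $C_n$ it is a single point $t\notin\bigcup_nC_n$. Let $x$
be the point of $K_G$ over $t$. For large $n$ we have $J_n\subset J_x$, which
contradicts (i).
\end{proof}

\section{The maximum complexity of $\FF_0(X)$ when $X$ is Polish}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\subset2^\wo$ be $\pca$-complete. Write $A$ as the projection of a $\ca$
set $B\subset(2^\wo)^2$, and the complement of $B$ as the projection of a
$\Gd$ set $G\subset(2^\wo)^3$. Then
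$$\alpha\in A\iff\exists y\ \forall z\ \ (\alpha,y,z)\notin G
\iff G(\alpha)\text{ has an empty section}.$$
Put
$$Y=\{(\alpha,(t,z))\in2^\wo\times K:\ \forall n\ \
(t\in C_n\rightarrow(\alpha,h_n(t),z_n)\in G)\}.$$
For each $n$ the condition in parentheses defines the union of an open set and
a $\Gd$ subset of a closed set. So $Y$ is $\Gd$ in $2^\wo\times K$, hence
Polish. By \ref{K} and \ref{dim}.b), we may view $Y$ as a subspace of
$2^\wo\times\I^2$, and $\dim Y\leq1$.

We have $Y(\alpha)=K_{G(\alpha)}$. By Theorem~\ref{dich}, this set is
zero-dimensional if $\alpha\in A$, and is connected with more than one point
if $\alpha\notin A$. In particular $\dim Y=1$. Lemma~\ref{red} now reduces $A$
continuously to $\FF_0(Y)$, which is $\pca$ by Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DSR} a)]
Take the same space $Y$. The set $\FF_0(Y)$ is $\Game\bora2$-hard because
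$\Game\bora2\subset\pca$. By \ref{classes} it is not in
$\boldsymbol{\Delta}^1_2$, a class which contains the open sets and is closed
under complementation and the Souslin operation.
\end{proof}

\section{When $X$ is a subspace of $2^\wo\times\I$}\label{line}

We keep the notation of \ref{Cn}. The next lemma isolates the argument common
to Theorems 6.2 and 7.3 of \cite{dsr}. A segment takes the place of the
connected set $K_G$, at the price of a stronger hypothesis when
$\alpha\notin A$.

\begin{lemma}\label{segment}
Let $A\subset2^\wo$ and $G\subset(2^\wo)^3$ satisfy
\begin{align*}
\alpha\in A&\ \Longrightarrow\ \exists y\ \forall z\ \ (\alpha,y,z)\notin G,\\
\alpha\notin A&\ \Longrightarrow\ \exists z\ \forall y\ \ (\alpha,y,z)\in G.
\end{align*}
If $G$ is analytic, or $\borm\xi$ with $\xi\geq2$, then there is a set
$X\subset2^\wo\times\I$ of the same class such that $A$ is a continuous
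preimage of $\FF_0(X)$.
\end{lemma}

\begin{proof}
The set
$$X=\{(\alpha,z,t)\in2^\wo\times2^\wo\times\I:\ \forall n\ \
(t\in C_n\rightarrow(\alpha,h_n(t),z)\in G)\}$$
is nonempty and belongs to the given class. If $\alpha\in A$, with witness
$y$, then $X(\alpha)\subset2^\wo\times E_y$ is zero-dimensional. If
$\alpha\notin A$, with witness $z$, then $X(\alpha)\supset\{z\}\times\I$ is
not. Apply Lemma~\ref{red}, and identify $2^\wo\times2^\wo$ with $2^\wo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DSR} b), c), d)]
b) Let $U\subset2^\wo\times2^\wo\times\wo^\wo$ be a $\bora\xi$ set which is
universal for the $\bora\xi$ subsets of $2^\wo\times\wo^\wo$. Every
$\Game\bora\xi$ subset of $2^\wo$ is a section of
$A=\Game U\subset2^\wo\times2^\wo$, so $A$ is $\Game\bora\xi$-hard. Merging
the first two factors, we view $A$ as a subset of $2^\wo$. Identify the
strategies of each player with the points of a $\Gd$ copy $N\subset2^\wo$ of
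$\wo^\wo$, and put
$$G=\{(\alpha,y,z):\ y\notin N\ \text{ or }\
(y,z\in N\text{ and }y\star z\notin U(\alpha))\}.$$
This is the union of an $\Fs$ set and a $\borm\xi$ set, so it is $\borm\xi$
for $\xi\geq3$. If $\alpha\in A$, a winning strategy $y$ of Player~I satisfies
the first hypothesis of Lemma~\ref{segment}. By Martin's theorem \cite{ma}, in
every game on $\wo$ with Borel payoff one of the players has a winning
strategy. So if $\alpha\notin A$, Player~II has a winning strategy $z$, and it
satisfies the second hypothesis.

\smallskip
c) Let $A\subset2^\wo$ be $\pca$-complete, and the projection of a $\ca$ set
$B\subset(2^\wo)^2$. Apply Lemma~\ref{segment} to the analytic set
$G=\{(\alpha,y,z):(\alpha,y)\notin B\}$, and then Proposition~\ref{upper}.

\smallskip
d) Let $A\subset2^\wo$ be $\ca$-complete, and let
$T\subset2^\wo\times\wo^\wo$ be a closed set with projection
$2^\wo\setminus A$. Then $X=T\times\I$ is closed in
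$2^\wo\times\wo^\wo\times\I\approx\wo^\wo\times\I$. The section $X(\alpha)$ is
empty if $\alpha\in A$ and contains a segment otherwise. By Lemma~\ref{red},
$\FF_0(X)$ is hard for $\ca=\Game\bora1$.
\end{proof}

\end{document}
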